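\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\En}{\mathcal{E}}

\title{From $p$-norms to smoothed $q$-norms, without homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adil and Sachdeva (SODA '20) proved that $\ell_p$-regression in $m$ variables can be solved to accuracy $\eps$ with $\widetilde O(p\,m^{\max\{1/q,\,1/(p-1)\}}\log^2(1/\eps))$ calls to a constant-factor solver for smoothed $q$-norm problems. We give a short, self-contained proof of this theorem, with a single logarithmic factor in the bound. The same argument yields their results on unweighted $p$-norm flows and on regression with a linear solver.

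The proof consists of two scalar inequalities, the standard comparison of $\ell_p$ with $\ell_q$, and one induction. It measures error in the norm, where earlier proofs use its $p$-th power. It needs no homotopy on $p$ and no binary search, and one algorithm covers both $p>q$ and $p<q$.
\end{abstract}

\section{Introduction}

Routing given demands in a graph with least $\ell_p$-norm is the electrical flow problem when $p=2$ and the maximum flow problem when $p=\infty$. It is an instance of $\ell_p$-regression,
\[
\min_{x\in\R^m:\,Ax=b}\norm{x}_p^p .
\]
We are interested in high-accuracy algorithms, whose cost is polylogarithmic in $1/\eps$.

Adil, Kyng, Peng and Sachdeva~\cite{AKPS19} introduced iterative refinement for this problem. Each step crudely solves a \emph{smoothed} problem, in which a quadratic is added to the $p$-th power. Adil, Peng and Sachdeva~\cite{APS19} made the number of steps polynomial in $p$, and Kyng, Peng, Sachdeva and Wang~\cite{KPSW19} gave a fast solver for smoothed problems on unweighted graphs. Adil and Sachdeva~\cite{AS20} then showed that the smoothed problem may use any exponent $q\ge2$, and that the number of steps can be made linear in $p$.

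Their proof has several layers. A two-sided bound on the Bregman divergence of $|t|^p$, taken from~\cite{APS19}, reduces the task to a residual problem. A binary search guesses the value of that problem. Separate arguments treat $p>q$ and $p<q$. Finally, a homotopy through the exponents $q,2q,4q,\dots$ brings the dependence on $p$ down from quadratic to linear.

Later work extended and reorganized this argument~\cite{ABKS21,AKPS24}. The unified account in~\cite{AKPS24} shortens the search by maintaining a bound on the error, and it keeps the two-sided bound, the residual problem and the homotopy. Ene, Nguyen and Vladu~\cite{ENV25} give a light refinement loop with neither search nor homotopy, but its bound is quadratic in $p$. Adil, Bullins, Jambulapati and Sidford~\cite{ABJS24} use acceleration to improve the exponent of $m$ for $p>q$, and Chen et al.~\cite{CKLPPS22} compute $p$-norm flows in almost-linear time. Both require considerably more machinery, and we do not aim to match their bounds.

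\subsection{Our Results}

We reprove the main theorem of~\cite{AS20}, stated below as Theorem~\ref{thm:main}, together with its two applications.

\paragraph{Unweighted $p$-norm flows.}
The first application is Theorem~1.1 of~\cite{AS20}. As in that paper, it uses the solver of~\cite{KPSW19}. This is the only external result on which we rely.

\begin{theorem}\label{thm:flow}
Let $G$ be a graph with $m$ edges and incidence matrix $B$, and let $d$ be a feasible demand vector. For $2\le p\le\poly(m)$ and $\eps=2^{-\poly(\log m)}$, one can compute a flow $f$ with $B^\top f=d$ and
\[
\norm{f}_p^p\le(1+\eps)\min_{B^\top f'=d}\norm{f'}_p^p
\]
in $p\,m^{1+\frac1{p-1}+o(1)}$ arithmetic operations.
\end{theorem}

\paragraph{$p$-norm regression.}
The second application implies Theorem~1.3 of~\cite{AS20}.

\begin{theorem}\label{thm:reg}
For $p\ge2$ and $0<\eps\le1$, a $(1+\eps)$-approximate solution of the $\ell_p$-regression problem can be computed with $O\bigl(p\,m^{\frac{p-2}{3p-2}}\log^3 m\,\log\frac{pm}{\eps}\bigr)$ calls to a linear solver.
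\end{theorem}

\paragraph{The model.}
As in~\cite{AS20}, we count oracle calls and operations on real numbers, including powers. We make no claim about bit complexity.

\subsection{Technical Contribution}

The following statement implies Theorem~1.4 of~\cite{AS20}. The problem and the oracle are the same as there, and the algorithm is different.

\begin{theorem}\label{thm:main}
Let $p,q\ge2$ and $0<\eps\le1$, and put
\[
\kappa=m^{\frac{|p-q|}{q(p-1)}}\le m^{\max\{\frac1q,\frac1{p-1}\}}.
\]
Given $A\in\R^{n\times m}$, $b\in\R^n$ and a smoothed $q$-oracle of constant accuracy, Algorithm~\ref{alg:descend} finds $x$ with $Ax=b$ and
\[
\norm{x}_p^p\le(1+\eps)\min_{Ax'=b}\norm{x'}_p^p
\]
using $O\bigl(p\,\kappa\log\frac{pm}{\eps}\bigr)$ oracle calls.
\end{theorem}

The homotopy is needed in earlier proofs because they contract the error $\norm{x}_p^p-\norm{x^\star}_p^p$, where $x^\star$ is the minimizer. A starting point within $\poly(m)$ of optimal in norm may be off by $m^{\Theta(p)}$ in the $p$-th power, and this costs a second factor of $p$.

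We contract $\norm{x}_p-\norm{x^\star}_p$ at the same rate. With $g=|x|^{p-2}x$, H\"older's inequality gives
\[
g^\top(x-x^\star)\ge\norm{x}_p^{p-1}\bigl(\norm{x}_p-\norm{x^\star}_p\bigr).
\]
Far from the optimum, this exceeds the bound given by convexity of the $p$-th power by a factor of order $p$. To use it, we bound the size of $x-x^\star$ by $g^\top(x-x^\star)$ itself. A one-line identity does this, and it replaces the Bregman lower bound. The scale of each step can then be fixed in advance, so there is nothing to search for.

The identity is classical in the theory of the $p$-Laplacian~\cite[Section~10]{Lin06}, and such monotonicity estimates are used to analyze reweighted least squares in~\cite{DFTW20,Sto26}. The step $\Delta/p$ and the Taylor bound behind Lemma~\ref{lem:progress} come from~\cite{APS19}. Lemma~\ref{lem:norms} is the norm comparison of~\cite{AS20}, with its two cases merged. Our shrinking error bound is a non-adaptive version of those in~\cite{AKPS24,ENV25}. The new part is the analysis in the norm, in Lemmas~\ref{lem:exists} and~\ref{lem:descend}.

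\section{Preliminaries}

Throughout, $p,q\ge2$, $m\ge2$, and $b$ is a nonzero vector in the range of $A$.

\begin{definition}[$p$-norm Problem]
Let $\OPT=\min_{Ax=b}\norm{x}_p$, attained at $x^\star$. Note that $\OPT$ is a norm, not a $p$-th power. A vector $x$ is \emph{$(1+\eps)$-approximate} if $Ax=b$ and $\norm{x}_p^p\le(1+\eps)\OPT^p$.
\end{definition}

\begin{definition}[Smoothed $q$-Oracle]
The input is a system of linear equations in $z\in\R^m$, weights $r\in\R^m_{\ge0}$ and a scalar $s\ge0$. An oracle of \emph{accuracy} $\beta\ge1$ returns a solution of the system for which $\sum_e r_ez_e^2+s\norm{z}_q^q$ is at most $\beta$ times its minimum over all solutions. If the system is inconsistent, the output is arbitrary.
\end{definition}

\begin{definition}[$K$-Direction]
Given $y\in\R^m$, put $g=|y|^{p-2}y$ and $r=|y|^{p-2}$. For $K\ge1$, a \emph{$K$-direction at $y$} is a vector $\Delta$ with
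\[
A\Delta=0,\qquad g^\top\Delta=1,\qquad \sum_e r_e\Delta_e^2\le K,\qquad \norm{\Delta}_p^p\le K^{p-1}.
\]
A \emph{$K$-finder} is a routine that, given $y$, returns a $K$-direction at $y$ whenever a $1$-direction at $y$ exists. Otherwise its output is arbitrary.
\end{definition}

\subsubsection*{Notation}
Powers and products of vectors are taken coordinatewise, with $0^0=1$. The vectors $g$ and $r$ always refer to the point $y$ under discussion. We set
\[
\mu=m^{|1/p-1/q|},\qquad c=\min\{1,m^{1/p-1/q}\},\qquad Q(\Delta)=\sum_e r_e\Delta_e^2+\norm{c\Delta}_q^q .
\]
Then $\kappa=\mu^{p/(p-1)}$. In both cases $p\ge q$ and $p<q$, the usual inequalities between norms read
\begin{equation}\label{eq:norms}
\norm{cz}_q\le\norm{z}_p\le\mu\norm{cz}_q\qquad\text{for all }z\in\R^m .
\end{equation}

\section{Minimizing the $p$-norm with a Smoothed $q$-Oracle}\label{sec:main}

We need three facts: a direction exists at a point that is far from optimal, every direction gives progress, and minimizing $Q$ finds a direction. Their short proofs are in Appendix~\ref{app:main}.

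\begin{lemma}\label{lem:exists}
Let $y^\star$ minimize $\norm{\cdot}_p$ over $y+\ker A$. If $\norm{y}_p^{p-1}\bigl(\norm{y}_p-\norm{y^\star}_p\bigr)\ge2$, then there is a $1$-direction at $y$.
\end{lemma}

\begin{lemma}\label{lem:progress}
If $\Delta$ is a $K$-direction at $y$, then $\bigl\lVert y-\frac{\Delta}{6Kp}\bigr\rVert_p^p\le\norm{y}_p^p-\frac1{12K}$.
\end{lemma}

\begin{lemma}\label{lem:norms}
Every $1$-direction has $Q(\Delta)\le2$. If $A\Delta=0$, $g^\top\Delta=1$ and $Q(\Delta)\le\gamma$ with $\gamma\ge1$, then $\Delta$ is a $\gamma\kappa$-direction.
\end{lemma}

The algorithm keeps an upper bound $\tau$ on the error and lowers it by a fixed factor in each iteration.

\begin{algorithm}[h]
\caption{Descent with a $K$-finder, from a feasible $x$ with $\norm{x}_p\le R\cdot\OPT$}\label{alg:descend}
\begin{algorithmic}[1]
\State $\eta\gets1/(24Kp)$, \quad $\tau\gets\norm{x}_p$, \quad $T\gets\lceil\ln(2pR/\eps)/\ln(1+\eta)\rceil$
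\For{$t=1,\dots,T$}
\State $\tau\gets\tau/(1+\eta)$, \quad $\sigma\gets\bigl(\tau\norm{x}_p^{p-1}/2\bigr)^{1/p}$
\State $\Delta\gets$ the output of the finder at $y=x/\sigma$
\State $x'\gets x-\sigma\Delta/(6Kp)$
\State \textbf{if} $Ax'=b$ and $\norm{x'}_p<\norm{x}_p$ \textbf{then} $x\gets x'$
\EndFor
\State \Return $x$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:descend}
Algorithm~\ref{alg:descend} returns a $(1+\eps)$-approximate solution after $T=O\bigl(Kp\log\frac{pR}{\eps}\bigr)$ calls to the finder.
\end{lemma}

\begin{proof}
We show by induction that $\norm{x}_p-\OPT\le\tau$ at the end of every iteration. This holds before the first one. Consider an iteration just after $\tau$ has been lowered, so that $\norm{x}_p-\OPT\le(1+\eta)\tau$. If $\norm{x}_p-\OPT\le\tau$ we are done, since $\norm{x}_p$ never increases. Otherwise $y=x/\sigma$ and $y^\star=x^\star/\sigma$ satisfy
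\[
\norm{y}_p^{p-1}\bigl(\norm{y}_p-\norm{y^\star}_p\bigr)=\frac{2(\norm{x}_p-\OPT)}{\tau}>2 .
\]
By Lemma~\ref{lem:exists}, the finder returns a $K$-direction. So $Ax'=b$, and Lemma~\ref{lem:progress} gives
\[
\norm{x'}_p^p\le\norm{x}_p^p-\frac{\sigma^p}{12K}=\norm{x}_p^p\Bigl(1-\frac{p\eta\tau}{\norm{x}_p}\Bigr).
\]
Since $(1-u)^{1/p}\le1-u/p$, we get $\norm{x'}_p\le\norm{x}_p-\eta\tau\le\OPT+\tau$. The step is accepted, and the induction is complete.

At the end, $\tau\le R\cdot\OPT/(1+\eta)^T\le\frac{\eps}{2p}\OPT$. Hence $\norm{x}_p^p\le e^{\eps/2}\OPT^p\le(1+\eps)\OPT^p$.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:main}}
\begin{proof}
Let $\beta$ be the accuracy of the oracle. One call with $r=0$ and $s=1$ gives $x$ with $Ax=b$ and $\norm{x}_q\le\beta\norm{x^\star}_q$. By~\eqref{eq:norms}, we may start from $x$ with $R=\beta\mu\le\beta\sqrt m$.

Minimizing $Q(\Delta)$ subject to $A\Delta=0$ and $g^\top\Delta=1$ is a smoothed $q$-norm problem. By Lemma~\ref{lem:norms}, one oracle call on this problem is a $2\beta\kappa$-finder. Now apply Lemma~\ref{lem:descend}.
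\end{proof}

\section{Unweighted $p$-Norm Flows}\label{sec:flow}

The known solver for graphs takes a linear term in the objective in place of the constraint $g^\top\Delta=1$. We turn it into a finder.

\begin{theorem}[{\cite[Theorem~1.1]{KPSW19}}]\label{thm:kpsw}
Let $q\ge2$. On a graph with $m$ edges, suppose we are given $h\in\R^m$, $w\in\R^m_{\ge0}$, demands, and a flow $z^{(0)}$ that meets them, with all parameters bounded by $2^{\poly(\log m)}$. Let $\val(z)=h^\top z+\sum_ew_ez_e^2+\norm{z}_q^q$, and let $\val^\star$ be its minimum over flows that meet the demands. In time $2^{O(q^{3/2})}m^{1+O(1/\sqrt q)}$ one can compute such a flow $z$ with
\[
\val(z)-\val^\star\le\frac{\val(z^{(0)})-\val^\star}{\poly(m)}+\frac1{\poly(m)} .
\]
\end{theorem}

We call this solver $\poly(m)$ times, and Theorem~\ref{thm:flow} inherits any randomization that it uses.

\subsubsection*{Proof of Theorem~\ref{thm:flow}}
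\begin{proof}
Take $A=B^\top$, $b=d$ and $q=2+\sqrt{\log m}$, and assume that $m$ is large. Start from the flow $x$ that routes $d$ on a spanning forest. Since $\norm{x}_\infty\le\frac12\norm{d}_1\le\norm{x^\star}_1\le m^{1-1/p}\OPT$, we may take $R=m$.

To build a finder at $y$, apply Theorem~\ref{thm:kpsw} with zero demands and $z^{(0)}=0$ to
\[
\val(z)=Q(z/c)-4g^\top z/c ,
\]
that is, with $h=-4g/c$ and $w=r/c^2$. Every point $y$ queried by Algorithm~\ref{alg:descend} satisfies
\[
\norm{y}_p^p=2\norm{x}_p/\tau\le2(1+\eta)^T\le8pm/\eps .
\]
So $|g_e|$ and $r_e$ are at most $8pm/\eps$. As $c\ge m^{-1/2}$, the parameters are bounded as required.\footnote{The restatement of Theorem~\ref{thm:kpsw} in~\cite{AS20} also bounds the parameters from below. To meet that condition, set to zero all entries of $h$ and $w$ of magnitude less than $m^{-2}$. Since $|z_e|,z_e^2\le1+|z_e|^q$, this changes $\val(z)$ by at most $\frac2m(1+Q(z/c))$. In the next paragraph we then get $\frac12Q(\Gamma)\le4u-1$, which only doubles $K$.}

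Suppose a $1$-direction exists. Then $\val^\star\le2-4=-2$ by Lemma~\ref{lem:norms}, so the solver returns a circulation $z$ with $\val(z)\le-1$. Put $\Gamma=z/c$ and $u=g^\top\Gamma$. Then $0\le Q(\Gamma)\le4u-1$, so $u\ge\frac14$, and
\[
Q(\Gamma/u)\le4u\cdot\max\{u^{-2},u^{-q}\}\le4^q .
\]
By Lemma~\ref{lem:norms}, $\Gamma/u$ is a $K$-direction for $K=4^q\kappa\le m^{\frac1{p-1}+o(1)}$. Each call to this finder costs $m^{1+o(1)}$ operations, and Lemma~\ref{lem:descend} completes the proof.
\end{proof}

As observed in~\cite{AS20}, taking $p=\Theta(\delta^{-1}\log m)$ makes the $p$-norm a $(1+\delta)$-approximation of the $\infty$-norm. For $1/\poly(m)\le\delta\le1$, this gives $(1+\delta)$-approximate maximum flow on undirected unit-capacity graphs in $m^{1+o(1)}\delta^{-1}$ operations.

\section{Regression with a Linear Solver}\label{sec:reg}

Here a call to a linear solver means minimizing a positive diagonal quadratic form subject to $Ax=b$, or subject to $Az=0$ and $g^\top z=1$. The following finder is a variant of the reweighting method of Ene, Nguyen and Vladu~\cite{ENV25}, which builds on~\cite{EV19}. We prove it in Appendix~\ref{app:reg}. It plays no part in Theorems~\ref{thm:flow} and~\ref{thm:main}.

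\begin{lemma}\label{lem:ls}
There is an $O(\log^3m)$-finder that makes $O\bigl(m^{\frac{p-2}{3p-2}}\bigr)$ calls to a linear solver.
\end{lemma}

\subsubsection*{Proof of Theorem~\ref{thm:reg}}
\begin{proof}
The solution of $Ax=b$ with least $\ell_2$-norm allows $R=\sqrt m$. Combine Lemmas~\ref{lem:descend} and~\ref{lem:ls}.
\end{proof}

\appendix

\section{Proofs for Section~\ref{sec:main}}\label{app:main}

Write $\varphi(a)=|a|^{p-2}a$, so that $g=\varphi(y)$.

\begin{proof}[Proof of Lemma~\ref{lem:exists}]
Let $D=(y-y^\star)/2\in\ker A$ and $\lambda=g^\top D$. We have $g^\top y=\norm{y}_p^p$, and $g^\top y^\star\le\norm{y}_p^{p-1}\norm{y^\star}_p$ by H\"older's inequality. So the hypothesis gives $\lambda\ge1$. For real $a$ and $a'$,
\[
2\bigl(\varphi(a)-\varphi(a')\bigr)(a-a')=\bigl(|a|^{p-2}+|a'|^{p-2}\bigr)(a-a')^2+\bigl(|a|^{p-2}-|a'|^{p-2}\bigr)(a^2-a'^2),
\]
and the last product is nonnegative. Optimality of $y^\star$ gives $\varphi(y^\star)^\top D=0$. Therefore
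\[
\lambda=\bigl(\varphi(y)-\varphi(y^\star)\bigr)^\top D\ge\sum_e\bigl(|y_e|^{p-2}+|y_e^\star|^{p-2}\bigr)D_e^2 .
\]
The right side is at least $\sum_er_eD_e^2$. It is also at least $\norm{D}_p^p$, because $|D_e|\le\max\{|y_e|,|y_e^\star|\}$. Since $\lambda\ge1$, the vector $D/\lambda$ is a $1$-direction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:progress}]
For real $a$ and $h$, Taylor's theorem gives
\[
|a-h/p|^p=|a|^p-\varphi(a)h+\tfrac{p-1}{2p}|\xi|^{p-2}h^2
\]
for some $\xi$ with $|\xi|\le(1+1/p)\max\{|a|,|h|\}$. Since $(1+1/p)^{p-2}<3$, the last term is at most $\frac32(|a|^{p-2}h^2+|h|^p)$. Take $a=y_e$ and $h=\alpha\Delta_e$ with $\alpha=1/(6K)$, and sum over $e$:
\[
\norm{y-\alpha\Delta/p}_p^p\le\norm{y}_p^p-\alpha+\tfrac32\alpha\bigl(\alpha K+(\alpha K)^{p-1}\bigr)\le\norm{y}_p^p-\alpha/2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:norms}]
A $1$-direction has $\norm{c\Delta}_q\le\norm{\Delta}_p\le1$ by~\eqref{eq:norms}, so $Q(\Delta)\le2$. If $Q(\Delta)\le\gamma$, then $\sum_er_e\Delta_e^2\le\gamma\le\gamma\kappa$. Also $\norm{\Delta}_p^p\le\mu^p\gamma^{p/q}\le(\gamma\kappa)^{p-1}$, by~\eqref{eq:norms} and $p/q\le p-1$.
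\end{proof}

\section{Proofs for Section~\ref{sec:reg}}\label{app:reg}

\begin{proof}[Proof of Lemma~\ref{lem:ls}]
Assume that a $1$-direction exists. Since $p/2\le p-1$, it suffices to find a point $\Delta$ of $S=\{z:Az=0,\ g^\top z=1\}$ with $\sum_er_e\Delta_e^2\le4$ and $\norm{\Delta}_p^2=O(\log^3m)$.

Let $\theta=1-2/p$. For a positive vector $v$ with $\norm{v}_1\ge1$, put $w=r+v^\theta$ and $\En(v)=\min_{z\in S}\sum_ew_ez_e^2$. Evaluating at a $1$-direction and applying H\"older's inequality gives
\begin{equation}\label{eq:energy}
\En(v)\le1+\norm{v}_1^\theta\le1+\norm{v}_1 .
\end{equation}
Start with $v_e=1/m$. If $\theta\le1/\log_2m$, the minimizer $z$ already has $\sum_er_ez_e^2\le2$ and $\norm{z}_p^2\le\norm{z}_2^2\le2m^\theta\le4$, and we return it.

Otherwise let $L=4/\theta=O(\log m)$ and $N=\lceil m^{(p-2)/(3p-2)}\rceil$, and run $2N$ rounds. In each round, compute the minimizer $z$ for the current $v$, and call $e$ \emph{heavy} if $v_e^\theta z_e^2\ge2Lv_e$. The next vector $v'$ has $v'_e=v_e^\theta z_e^2/L\ge2v_e$ for heavy $e$, and $v'_e=v_e$ otherwise. Let $I=\sum_{e\text{ heavy}}v'_e$. Return the average $\Delta$ of the vectors $z$ from the $N$ rounds with smallest $I$.

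\emph{The weights stay bounded.} Let $w'=r+(v')^\theta$. Every $z'\in S$ satisfies $\sum_ew_ez_ez'_e=\En(v)$ by optimality of $z$, and $w'_e(z'_e)^2\ge2w_ez_ez'_e-w_e^2z_e^2/w'_e$. Using also $w_e/w'_e\ge(v_e/v'_e)^\theta$ and $1-2^{-\theta}\ge\theta/2$, we get
\[
\En(v')-\En(v)\ge\sum_e\frac{w_e}{w'_e}(w'_e-w_e)z_e^2\ge(1-2^{-\theta})\sum_{e\text{ heavy}}v_e^\theta z_e^2\ge2I .
\]
Let $J$ be the sum of $I$ over all rounds. The final $v$ has $\norm{v}_1\le1+J$, so~\eqref{eq:energy} gives $2J\le2+J$, that is, $J\le2$. Thus $\norm{v}_1\le3$ and $\En(v)\le4$ throughout, and $\sum_er_e\Delta_e^2\le4$ by convexity. Moreover, each selected round has $I\le2/N$, and each coordinate is heavy in at most $\ell=\log_2(3m)$ rounds.

\emph{The average is small.} Split each selected $z$ into its heavy coordinates and the rest. The rest satisfy $z_e^2\le2Lv_e^{2/p}$, so they have $p$-norm at most $\sqrt{6L}$. Heavy coordinates satisfy $z_e^2\le Lm^\theta v'_e$, so they have $2$-norm, and hence $p$-norm, at most $\sqrt{2Lm^\theta/N}$. In the sum of the $N$ heavy parts, each coordinate has at most $\ell$ nonzero terms. The $p$-th power of its norm is therefore at most $\ell^{p-1}N(2Lm^\theta/N)^{p/2}$. By the choice of $N$,
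\[
\norm{\Delta}_p\le\sqrt{6L}+\ell\sqrt{2L}\;m^{\theta/2}N^{1/p-3/2}\le\sqrt{6L}+\ell\sqrt{2L}=O(\log^{3/2}m).\qedhere
\]
\end{proof}

\end{document}
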